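\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{abc}{Theorem}
\renewcommand{\theabc}{\Alph{abc}}
\newtheorem{abcd}[abc]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\half}{\frac{1}{2}}

\title{Nonexpansive Retracts of $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the ranges of nonexpansive retractions of a real $L^1$ space: they are the closed median subalgebras in which no non-trivial interval is a Boolean algebra.
We use this to determine which complete median spaces carry a conical bicombing.
We also show that every complete connected median space, of any rank, is an absolute retract, and that Lipschitz maps into it from subsets of $\ell^2$ extend with a universal loss.
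\end{abstract}

\maketitle

\section{Introduction}

{\em Nonexpansive retracts} of a Banach space, that is, ranges of idempotent $1$-Lipschitz maps, are the nonlinear counterpart of its $1$-complemented subspaces.
In a Hilbert space they are the non-empty closed convex sets.
The problem of describing them in other spaces goes back to Bruck \cite{Bru73} and to Beauzamy and Maurey \cite{BM77}.
In $\ell^p$ and $L^p$ with $1<p<\infty$, where they are necessarily convex, it was studied in \cite{DE89, Enf92}.
In $\ell^\infty$ they are the injective subsets, which are described in \cite{DP17}.

In $L^1$ the linear problem was solved by Douglas \cite{Dou65}, and nonlinear retractions were considered by Enflo\footnote{We were unable to consult \cite{Enf89}, and we claim no novelty for the case of convex sets.} \cite{Enf89}.
Here the retracts can be far from convex.
By a theorem of Wright \cite{Wri12} they include all finite CAT(0) cube complexes with the $\ell^1$ metric, in parallel with Bandelt's theorem that the retracts of hypercubes are the median graphs \cite{Ban84}.
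To the best of our knowledge, no description of all the nonexpansive retracts of $L^1$ was known. We give one here.

Let $L^1$ be the space of real integrable functions on an arbitrary measure space, and let $m(x,y,z)$ be the pointwise median of $x,y,z\in L^1$.
A subset $M\subset L^1$ which is stable under $m$ is called a {\em median subalgebra}.
Its {\em intervals} are the sets
\[ [x,y]=\{z\in M \mid \|x-z\|+\|z-y\|=\|x-y\|\}, \quad x,y\in M. \]
We say that $[x,y]$ is {\em Boolean} if $x\neq y$ and every $z\in[x,y]$ has an {\em antipode}, that is, a point $z'\in [x,y]$ with $\|z-z'\|=\|x-y\|$.

The simplest Boolean interval is a gap, $[x,y]=\{x,y\}$.
A connected example is the measure algebra, the set of all indicator functions in $L^1[0,1]$.
It is not a nonexpansive retract: the constant function $\half$ is at distance $\half$ from all of its points, and no indicator function has this property.
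It turns out that there is no other obstruction.

\begin{abc} \label{thm:main}
For a non-empty subset $M\subset L^1$ the following are equivalent.
\begin{enumerate}
\item $M$ is a nonexpansive retract of $L^1$.
\item For every $f\in L^1$ there exists $p\in M$ such that $\|p-x\|\leq \|f-x\|$ for all $x\in M$.
\item $M$ is a closed median subalgebra with no Boolean interval.
\end{enumerate}
\end{abc}

Sets satisfying (2) are known as {\em existence sets}; see \cite{CL21} for the question of when they are retracts.
The implication (1)$\Rightarrow$(2) is trivial and (2)$\Rightarrow$(3) is easy, see Lemma~\ref{lem:easy}.
For (3)$\Rightarrow$(1) we may assume, by Lemma~\ref{lem:subgraph}, that $M$ consists of indicator functions, and it is enough to retract onto $M$ the set
\[ B=\{u\in L^1\mid 0\leq u\leq 1\}. \]
Let $\cS$ be the semigroup of nonexpansive maps $B\to B$ which fix $M$ pointwise.
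We call $u\in B$ {\em rigid} if $\|Tu-x\|=\|u-x\|$ for all $T\in\cS$ and $x\in M$.
The retraction is then provided by two propositions, in both of which $M$ is a non-empty closed median subalgebra of indicator functions.

\begin{proposition} \label{prop:exist}
There is a map in $\cS$ all of whose values are rigid.
\end{proposition}

\begin{proposition} \label{prop:rigid}
If $M$ has no Boolean interval then every rigid point belongs to $M$.
\end{proposition}

Up to isometry, the closed median subalgebras of $L^1$ spaces are exactly the complete {\em median spaces}, see \S\ref{sec:review}, so Theorem~\ref{thm:main} has an intrinsic form.
Recall that a {\em conical bicombing} on a metric space is a choice of constant speed geodesics $\sigma_{xy}$ from $x$ to $y$, defined on $[0,1]$, such that
\[ d(\sigma_{xy}(t),\sigma_{x'y'}(t))\leq (1-t)d(x,x')+td(y,y'). \]

\begin{abcd} \label{cor:bicombing}
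A complete median space carries a conical bicombing if and only if it has no Boolean interval.
\end{abcd}

Indeed, given a nonexpansive retraction $r$ we set $\sigma_{xy}(t)=r((1-t)x+ty)$.
Conversely, comparing $\sigma_{xy}$ with constant geodesics shows that $\sigma_{xy}(\half)$ is within $\half d(x,y)$ of every point of $[x,y]$, so it has no antipode when $x\neq y$.
For bicombings on CAT(0) cube complexes with the $\ell^1$ metric, see \cite{HHP25}.

Note that a Boolean interval in a closed median subalgebra of $\ell^1$ corresponds to a $\sigma$-algebra on a countable set, so it has an atom and hence contains a gap.
As a connected median subalgebra has no gaps (Lemma~\ref{lem:geodesic}), the nonexpansive retracts of $\ell^1$ are exactly its non-empty closed connected median subalgebras.
In $L^1[0,1]$ connectedness is not enough, as we saw. It does, however, imply the following.

\begin{abc} \label{thm:connected}
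There is a universal constant $K$ such that every non-empty complete connected median space $M$ has the following properties.
\begin{enumerate}
\item Every $L$-Lipschitz map from a subset of $\ell^2$ to $M$ extends to a $KL$-Lipschitz map $\ell^2\to M$.
\item $M$ is an absolute retract for metric spaces. In particular, it is contractible.
\end{enumerate}
\end{abc}

For $M=L^1$, part (1) is Ball's extension problem. It was recently solved by Naor \cite{Nao26}, see also \cite{OAI26}, and we use that solution in the proof.
Since connectedness is clearly necessary, part (1) settles for complete median spaces the problem of characterizing the targets with this extension property, which is discussed in \cite[\S1]{Nao26}.
As for (2), contractibility in finite rank is due to Bowditch \cite{Bow16}, who constructs a bilipschitz equivalent CAT(0) metric with constants depending on the rank.
For locally convex median algebras see \cite[Chapter IV]{vdV93}, and for the measure algebra see \cite{BC88}.
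In general, the homotopy groups were known to vanish, see \cite[Proposition 3.3]{BBS25}.

The paper is organized as follows.
Basic facts on median spaces are collected in \S\ref{sec:review}, and finite subalgebras are studied in \S\ref{sec:finite}.
Proposition~\ref{prop:exist} is proved in \S\ref{sec:exist}, Proposition~\ref{prop:rigid} in \S\ref{sec:rigid} and Theorem~\ref{thm:connected} in \S\ref{sec:connected}.

\section{A review of Median Spaces} \label{sec:review}

A point $z$ of a metric space is {\em between} $x$ and $y$ if $d(x,z)+d(z,y)=d(x,y)$.
The space is {\em median} if for any three points there is a unique point which is between each two of them.
In $L^1$, the function $z$ is between $x$ and $y$ if and only if $x\wedge y\leq z\leq x\vee y$.
Thus $L^1$ is a median space, with median $m$, and a subset of $L^1$ is a median space if and only if it is a median subalgebra.
Conversely, every median space embeds isometrically in an $L^1$ space \cite[\S5]{CDH10}.
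Throughout, $\|\cdot\|$ is the $L^1$ norm unless indicated otherwise, $|D|$ is the measure of a set $D$, and null sets are ignored.

\begin{lemma} \label{lem:easy}
In Theorem~\ref{thm:main}, (2) implies (3).
\end{lemma}

\begin{proof}
We apply (2) three times.
If $f$ is in the closure of $M$, letting $x$ tend to $f$ gives $p=f$. So $M$ is closed.
If $f=m(x,y,z)$ with $x,y,z\in M$, then $p$ is between each two of $x,y,z$, so $p=f$. So $M$ is a median subalgebra.

Finally, assume that $[x,y]$ is Boolean and let $f=\half(x+y)$.
If $z,z'\in[x,y]$ are antipodes then $|z-z'|=|x-y|$, so at every point $z$ agrees with $x$ or with $y$.
Hence $\|p-z\|\leq\|f-z\|=\half\|x-y\|$ for all $z\in[x,y]$.
Taking $z=x$ and $z=y$ we see that $p\in[x,y]$, and taking for $z$ the antipode of $p$ we get a contradiction.
\end{proof}

\begin{lemma} \label{lem:geodesic}
In a closed connected median subalgebra $M\subset L^1$, all intervals are connected and any two points are joined by a geodesic.
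\end{lemma}

\begin{proof}
The continuous map $z\mapsto m(x,y,z)$ takes $M$ onto $[x,y]$.
So $[x,y]$ is connected, and it contains a point at distance $\half\|x-y\|$ from both $x$ and $y$.
A complete metric space with midpoints is geodesic.
\end{proof}

\begin{lemma} \label{lem:subgraph}
Every space $L^1(\Omega)$ admits an isometric embedding $J$ into a space $L^1(W)$ such that all values of $J$ are indicator functions.
\end{lemma}

\begin{proof}
Let $W=\Omega\times\R$ with the product measure, and let $Jf$ be the indicator of the set of $(\omega,t)$ for which $t$ is strictly between $0$ and $f(\omega)$.
Integrable functions have $\sigma$-finite supports, so Tonelli's Theorem gives $\|Jf-Jg\|=\|f-g\|$.
\end{proof}

Condition (3) of Theorem~\ref{thm:main} passes from $M$ to $J(M)$, as it depends only on the metric.
If $T$ is a nonexpansive retraction of $B\subset L^1(W)$ onto $J(M)$, then $J^{-1}TJ$ is a nonexpansive retraction of $L^1(\Omega)$ onto $M$.
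This justifies the reduction made in the introduction.

From now on, $M$ is a {\em non-empty closed median subalgebra of $L^1(W)$ which consists of indicator functions}.

For an indicator function $x\in L^1(W)$ and $u\in B$ we have
\begin{equation} \label{eq:affine}
\|u-x\|=\int u+\int x-2\int ux,
\end{equation}
so the distance to $x$ is an affine function on $B$.
The {\em reflection} $u\mapsto|u-x|$ is an affine isometric involution of $B$.
It preserves indicator functions and medians, and it takes $x$ to $0$.
Applying a reflection, we may thus assume that any given point of $M$ is $0$.
In particular, we will always assume that $0\in M$.

\section{Finite Subalgebras} \label{sec:finite}

Every finite subset of $M$ generates a finite median subalgebra.
In this section we fix a finite median subalgebra $F\subset M$ with $0\in F$.

Let $D_1,\dots,D_n$ be the non-null atoms of the ring of sets generated by the supports of the elements of $F$.
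Let $B_F\subset B$ be the set of functions which are constant on each $D_i$ and vanish elsewhere, and write $u_i$ for the value of $u\in B_F$ on $D_i$.
This identifies $B_F$ with $[0,1]^n$, endowed with a weighted $\ell^1$ metric, and $F$ with a subset of $\{0,1\}^n$.
On $F$, every coordinate takes both values and no two coordinates coincide.
We denote by
\[ E_F:B\to B_F \]
the map which averages a function over each $D_i$ and replaces it by $0$ elsewhere. It is nonexpansive and it fixes $F$.

A {\em pattern} is a condition of the form $(x_i,x_j)=(\epsilon,\epsilon')$, where $i\neq j$ and $\epsilon,\epsilon'\in\{0,1\}$.
It is {\em forbidden} if no $x\in F$ satisfies it.
The following is a form of Helly's Theorem for median algebras.

\begin{lemma} \label{lem:helly}
A vector $v\in\{0,1\}^n$ which satisfies no forbidden pattern belongs to $F$.
\end{lemma}

\begin{proof}
We show by induction on $k$ that on any $k$ coordinates $v$ agrees with an element of $F$.
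This is given for $k\leq 2$.
For $k\geq 3$, omit in turn three different coordinates and take the median of the three resulting elements of $F$.
\end{proof}

A {\em rounding} of $u\in B_F$ is a vector in $\{0,1\}^n$ which agrees with $u$ in every coordinate where $u_i\in\{0,1\}$.
We let $X_F$ be the set of $u\in B_F$ all of whose roundings are in $F$.
This is the cube complex of $F$. It is compact, and $F\subset X_F\subset\conv(F)$.
The next lemma is a weighted version of the projection theorem of Wright \cite[\S3]{Wri12}, and the moves in its proof are his.

\begin{lemma} \label{lem:wright}
There is a nonexpansive retraction $\rho_F:B_F\to X_F$.
\end{lemma}

\begin{proof}
Given a forbidden pattern $(x_i,x_j)=(\epsilon,\epsilon')$ and $u\in B_F$, set
\[ \alpha=|D_i|\cdot|u_i-(1-\epsilon)|, \qquad \beta=|D_j|\cdot|u_j-(1-\epsilon')|. \]
By Lemma~\ref{lem:helly}, $u\in X_F$ if and only if $\min(\alpha,\beta)=0$ for every forbidden pattern.
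The {\em move} associated with the pattern changes $u_i$ and $u_j$ so that $(\alpha,\beta)$ becomes $((\alpha-\beta)_+,(\beta-\alpha)_+)$.
It displaces $u$ by $2\min(\alpha,\beta)$, so it fixes $X_F$.
It is nonexpansive, because $s\mapsto(s_+,(-s)_+)$ is an isometric embedding of $\R$ in the $\ell^1$ plane.

We claim that some $x\in F$ has $(x_i,x_j)=(1-\epsilon,1-\epsilon')$.
Otherwise we would have either $x_i=x_j$ on all of $F$, which is excluded, or $x_i=1-x_j$ on all of $F$, which contradicts $0\in F$.
The move decreases the distance from $u$ to this $x$ by $2\min(\alpha,\beta)$, and it does not increase the distance to any point of $F$.
Hence $\sum_{x\in F}\|u-x\|$ drops by at least the displacement of $u$.

We now perform all the moves in a fixed cyclic order, indefinitely.
For any starting point the displacements have a finite sum, so the process converges.
The displacements tend to $0$ and every move occurs infinitely often, so the limit is in $X_F$.
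We let $\rho_F(u)$ be this limit.
\end{proof}

\begin{lemma} \label{lem:RF}
If $M$ is connected, then there is a nonexpansive map $R_F:B\to M$ which fixes $F$ pointwise and has a compact image.
\end{lemma}

\begin{proof}
It is enough to extend the inclusion of $F$ to an isometric embedding $\iota:X_F\to M$, as we can then set $R_F=\iota\rho_FE_F$.

For each $i$ we choose increasing subsets $D_i(t)\subset D_i$ of measure $t|D_i|$, as follows.
If $u_i\in\{0,1\}$ for all $u\in X_F$, only $D_i(0)=\varnothing$ and $D_i(1)=D_i$ are needed.
Otherwise, $F$ contains two elements $x^i$ and $x^i+\chi_{D_i}$.
By Lemma~\ref{lem:geodesic} they are joined by a geodesic in $M$, and this geodesic has the form $t\mapsto x^i+\chi_{D_i(t)}$.

Set $\iota(u)=\sum_i\chi_{D_i(u_i)}$. This map is isometric and it fixes $F$.
If $u\in X_F$ and $0<u_i<1$, let $u^0,u^1\in X_F$ be obtained by replacing $u_i$ with $0$ and $1$. Then
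\[ \iota(u)=m\big(\iota(u^0),\iota(u^1),x^i+\chi_{D_i(u_i)}\big). \]
By induction on the number of non-integer coordinates, $\iota(u)\in M$.
\end{proof}

\section{The existence of rigid points} \label{sec:exist}

The set $B$ is contained in the Hilbert space $L^2(W)$.
In this section we give it the weak topology of $L^2(W)$, and we give sets of maps $B\to B$ the topology of pointwise convergence.
Distances still refer to the $L^1$ norm.

\begin{lemma} \label{lem:compact}
The set $\cS_0$ of nonexpansive maps $B\to B$ which fix $0$ is compact, and $\cS$ is closed in it.
For all $u,v\in B$, the function $T\mapsto\|Tu-v\|$ is lower semicontinuous.
\end{lemma}

\begin{proof}
By Fatou's Lemma, the $L^1$ norm is a lower semicontinuous function $L^2(W)\to[0,\infty]$. Being convex, it is weakly lower semicontinuous.
This gives the last statement.
The sets $\{v\in B\mid \|v\|\leq\|u\|\}$ are convex, closed and bounded in $L^2(W)$, hence weakly compact.
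Their product over all $u\in B$ is compact, and $\cS_0$ is defined in it by the closed conditions $\|Tu-Tv\|\leq\|u-v\|$.
The conditions $Tx=x$ are closed as well.
\end{proof}

The proof of Proposition~\ref{prop:exist} is a minimality argument due to Bruck \cite{Bru73}.

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
For $S,T\in\cS$, write $S\preceq T$ if $\|Su-x\|\leq\|Tu-x\|$ for all $u\in B$ and $x\in M$.
By Lemma~\ref{lem:compact}, the non-empty sets $\{S\mid S\preceq T\}$ are compact, so every chain has a lower bound.
Zorn's Lemma provides $T\in\cS$ such that $S\preceq T$ implies $T\preceq S$.
For every $S\in\cS$ we have $ST\preceq T$, and therefore $\|STu-x\|=\|Tu-x\|$ for all $u$ and $x$.
This means that $Tu$ is rigid.
\end{proof}

We will also use compactness in the following way.
Assume that for every finite subalgebra $F\subset M$ containing $0$ and a given finite set, we have a nonexpansive map $T_F:B\to B$ which fixes $F$.
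These subalgebras are directed by inclusion, the net $(T_F)$ has a cluster point in $\cS_0$, and every such cluster point is in $\cS$.
Here is a first application.
We denote by $C$ the intersection of $B$ with the closure of $\conv(M)$ in $L^2(W)$.

\begin{lemma} \label{lem:hull}
There is a map $P\in\cS$ with values in $C$.
\end{lemma}

\begin{proof}
The maps $\rho_FE_F$ take values in $C$, which is weakly closed in $B$. Let $P$ be a cluster point of this net.
\end{proof}

\section{Rigid points and Boolean intervals} \label{sec:rigid}

This section contains the proof of Proposition~\ref{prop:rigid}, which has two steps.
Given $z\in C\setminus M$, we first find an interval of $M$ across which $z$ is bounded away from $0$ and $1$.
We then show that, unless this interval is Boolean, a map in $\cS$ pushes $z$ towards one of its points.

For the first step we use the self-median operator $\mu\mapsto m_*(\mu^3)$ of Bader and Taller \cite{BT21}, and the fact that it acts on the measure of a half-space by the polynomial
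\[ \phi(t)=3t^2-2t^3. \]
In our setting this says that for a convex combination $u=\sum p_ix_i$ of points of $M$,
\begin{equation} \label{eq:selfmedian}
\phi\circ u=\sum_{i,j,k}p_ip_jp_k\,m(x_i,x_j,x_k).
\end{equation}
Indeed, $\phi(t)$ is the probability that the majority of three independent bits of mean $t$ is $1$.

\begin{lemma} \label{lem:phi}
If $z\in C$ then $\phi\circ z\in C$. Every indicator function in $C$ belongs to $M$.
\end{lemma}

\begin{proof}
The map $\phi:[0,1]\to[0,1]$ is Lipschitz and fixes $0$, so $z\mapsto\phi\circ z$ preserves $B$ and is continuous in the $L^2$ norm.
It preserves $\conv(M)$ by \eqref{eq:selfmedian}, hence it preserves $C$.

Let $y\in C$ be an indicator function, let $\epsilon>0$, and choose $u\in\conv(M)$ with $\|u-y\|_2\leq\epsilon$.
As $\phi(t)\leq3t^2$ and $1-\phi(t)\leq3(1-t)^2$, we have $\|\phi\circ u-y\|\leq3\epsilon^2$.
By \eqref{eq:affine} and \eqref{eq:selfmedian}, the left hand side is an average of distances from $y$ to points of $M$.
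So $\dist(y,M)\leq 3\epsilon^2$, and $y\in M$ because $M$ is closed.
\end{proof}

\begin{lemma} \label{lem:majority}
For every $z\in C\setminus M$ there are $\delta>0$ and distinct $x,y\in M$ such that $\delta\leq z\leq1-\delta$ on the set $\{x\neq y\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:phi}, $z$ is not an indicator function.
Only countably many level sets of $z$ are non-null, so we can choose $\delta\in(0,\half)$ such that $D=\{\delta<z<1-\delta\}$ is non-null, while $\{z=\delta\}$ and $\{z=1-\delta\}$ are null.
For $x\in M$, let $\hat x$ be the function which equals $0$ on $\{z<\delta\}$, $1$ on $\{z>1-\delta\}$ and $x$ on $D$.

We claim that $\hat x\in M$.
Set $s=1/(2-2\delta)\in(\half,1)$ and $v=sz+(1-s)x\in C$.
Where $x=0$, the sign of $v-\half$ is that of $z-(1-\delta)$. Where $x=1$, it is that of $z-\delta$.
Thus $v\neq\half$ almost everywhere, and $\hat x$ is the indicator of $\{v>\half\}$.
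The iterates $\phi^n(t)$ decrease to $0$ for $t<\half$ and increase to $1$ for $t>\half$, and in both cases $\phi^n(t)\leq2t$.
By dominated convergence, $\phi^n\circ v$ tends to $\hat x$ in $L^2(W)$.
Lemma~\ref{lem:phi} now gives $\hat x\in C$, and then $\hat x\in M$.

If all the elements of $M$ had the same restriction to $D$, then so would all the elements of $C$, and $z$ would take only the values $0$ and $1$ on $D$.
Hence two elements of $M$ differ on a non-null subset of $D$.
Their images under $x\mapsto\hat x$ are distinct and agree outside $D$.
\end{proof}

The second step is the following.

\begin{lemma} \label{lem:transport}
Let $x,y\in M$ be distinct points such that $[x,y]$ is not Boolean.
Let $z\in B$ and $\delta>0$ satisfy $\delta\leq z\leq1-\delta$ on $\{x\neq y\}$. Then $z$ is not rigid.
\end{lemma}

Before proving this lemma, we deduce the proposition from it.

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
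Let $u$ be rigid and set $z=Pu\in C$, with $P$ as in Lemma~\ref{lem:hull}.
For $T\in\cS$ and $x\in M$ we have $\|Tz-x\|=\|u-x\|=\|z-x\|$, so $z$ is rigid too.
By Lemmas~\ref{lem:majority} and \ref{lem:transport}, $z\in M$.
Taking $x=z$ in the last equality, we get $u=z\in M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
The hypotheses and the conclusion are invariant under reflections, so we assume that $x=0$ and $y=\chi_D$, where $0<|D|<\infty$.
The interval $I=[0,y]=\{b\in M\mid b\leq y\}$ is a closed sublattice of $L^1(D)$, because $b\wedge b'=m(0,b,b')$ and $b\vee b'=m(y,b,b')$.
In particular, it is stable under countable suprema.
As $I$ is not Boolean, there is $a\in I$ with $y-a\notin I$.

We first find the direction in which $z$ will be pushed. Consider the set
\[ \Lambda=\{h\in L^1(D)\mid \chi_{\{h>t\}}\in I \mbox{ for every } t\in\R\}. \]
It is a convex cone, since $\{h+h'>t\}$ is the union over the rationals $q$ of the sets $\{h>q\}\cap\{h'>t-q\}$.
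It is also closed. Indeed, if $h_k\to h$ then $\chi_{\{h_k>t\}}\to\chi_{\{h>t\}}$ whenever $\{h=t\}$ is null, and the countably many remaining values of $t$ can be approximated from above.
The cone $\Lambda$ contains $I$ and the constant functions, but it does not contain $y-a$.
The Hahn--Banach Theorem gives $g\in L^\infty(D)$ with $|g|\leq1$, such that $\int gh\geq0$ for $h\in\Lambda$ and $\int g(y-a)<0$. Thus
\begin{equation} \label{eq:g}
\int g=0, \qquad \int gb\geq0 \ \mbox{ for all } b\in I, \qquad \gamma:=\int ga>0.
\end{equation}

Next, we fix a finite subalgebra $F\subset M$ containing $0$, $y$ and $a$, and we realize $g$ by a flow between its atoms.
We use the notation of \S\ref{sec:finite}, and set $g_k=\int_{D_k}g$ for the atoms $D_k\subset D$.
We call such an index $k$ a {\em source} if $g_k<0$ and a {\em sink} if $g_k>0$.
We say that a sink $i$ is {\em below} a source $j$ if $b_i\geq b_j$ for all $b\in F$.

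For a source $j$, let $b^j$ be the least element of the lattice $F\cap I$ whose $j$-th coordinate is $1$.
Since $b\wedge y=m(0,b,y)\in F\cap I$ for all $b\in F$, a sink $i$ is below $j$ if and only if $b^j_i=1$.
Let $Q$ be a set of sources, and let $N(Q)$ be the set of sinks which are below some element of $Q$.
Applying \eqref{eq:g} to $b=\bigvee_{j\in Q}b^j$ gives
\[ \sum_{j\in Q}|g_j|\leq\sum_{i\in N(Q)}g_i. \]
This is the condition in the weighted form of Hall's Marriage Theorem.
As $\sum g_k=0$, we obtain numbers $c_{ij}\geq0$, indexed by the sinks $i$ and the sources $j$ and vanishing unless $i$ is below $j$, such that
\[ \sum_jc_{ij}=g_i\leq|D_i|, \qquad \sum_ic_{ij}=-g_j\leq|D_j|. \]

We define $S_F:B_F\to B_F$ by moving the mass $c_{ij}u_j(1-u_i)$ from $D_j$ to $D_i$, for all $i$ and $j$ at once.
Explicitly, for a sink $i$ and a source $j$,
\[ 1-(S_Fu)_i=(1-u_i)\Big(1-\sum_{j'}\frac{c_{ij'}}{|D_i|}u_{j'}\Big), \quad
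(S_Fu)_j=u_j\Big(1-\sum_{i'}\frac{c_{i'j}}{|D_j|}(1-u_{i'})\Big), \]
and the other coordinates are unchanged.
All the factors here are in $[0,1]$, so $S_F$ maps $B_F$ to itself and preserves the order. It also preserves the integral.
By the argument of Crandall and Tartar \cite{CT80}, it is therefore nonexpansive:
\[ \int(S_Fu-S_Fv)_+\leq\int\big(S_F(u\vee v)-S_Fv\big)=\int(u-v)_+, \]
and likewise with $u$ and $v$ exchanged.
It fixes every $b\in F$, since $b_j(1-b_i)=0$ when $i$ is below $j$.

We now take $u=E_Fz$, so that $u_j(1-u_i)\geq\delta^2$ for every sink $i$ and source $j$.
As $a\in F$, we have $a_i\geq a_j$ whenever $c_{ij}>0$. Hence
\[ \int(S_Fu-u)a=\sum_{i,j}c_{ij}u_j(1-u_i)(a_i-a_j)\geq\delta^2\sum_{i,j}c_{ij}(a_i-a_j)=\delta^2\gamma. \]
By \eqref{eq:affine}, we conclude that
\[ \|S_FE_Fz-a\|\leq\|E_Fz-a\|-2\delta^2\gamma\leq\|z-a\|-2\delta^2\gamma. \]
The right hand side does not depend on $F$.
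By Lemma~\ref{lem:compact}, a cluster point $T\in\cS$ of the net $(S_FE_F)$ satisfies $\|Tz-a\|\leq\|z-a\|-2\delta^2\gamma$, so $z$ is not rigid.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Connected median spaces} \label{sec:connected}

In this section we assume that $M$ is {\em connected}, and we allow Boolean intervals.
By \S\ref{sec:review}, every space in Theorem~\ref{thm:connected} is isometric to such an $M$.
The theorem rests on the following lemma, in which infinitely many of the maps $R_F$ are glued together.

\begin{lemma} \label{lem:glue}
Let $A$ be a non-empty closed subset of a normed space $X$, and assume that $A$ is compact or that $X=\ell^2$.
Let $f:X\to B$ be a nonexpansive map with $f(A)\subset M$, and let $V\subset M$ be finite.
Then there is a $145$-Lipschitz map $g:X\to M$ which agrees with $f$ on $A$ and satisfies
\[ \|g(\xi)-x\|\leq\|f(\xi)-x\| \quad\mbox{for all } \xi\in X,\ x\in V. \]
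\end{lemma}

We first derive Theorem~\ref{thm:connected}, and then return to the lemma.
We denote by $\tau:L^1(W)\to B$ the nonexpansive retraction given by truncating the values of a function to $[0,1]$.

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
By \cite[Corollary 8]{Nao26}, there is a universal constant $K_0$ such that every $L$-Lipschitz map from a subset of $\ell^2$ to $L^1[0,1]$ has a $K_0L$-Lipschitz extension to $\ell^2$.
The same holds for the target $L^1(W)$. Indeed, the image of the map lies in a separable closed sublattice, and such a sublattice is isometric to a $1$-complemented subspace of $L^1[0,1]$.
Now consider an $L$-Lipschitz map $A\to M$, where $A\subset\ell^2$. As $M$ is complete, we may assume that $A$ is closed.
We extend the map to $\ell^2$ with values in $L^1(W)$, compose with $\tau$, and apply Lemma~\ref{lem:glue} after a dilation of $\ell^2$.
This proves (1) with $K=145K_0$.

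For (2) it is enough, by Dugundji's Theorem \cite{Dug51}, to find a continuous retraction of $L^1(W)$ onto $M$.
Cover $L^1(W)\setminus M$ by the open balls with center $u$ and radius $\frac14\dist(u,M)$, and take a locally finite partition of unity $(\kappa_i)$ subordinate to this cover.
Choosing almost nearest points to the centers, we get $x_i\in M$ such that $\|u-x_i\|\leq2\dist(u,M)$ whenever $\kappa_i(u)>0$.
Let $N$ be the simplicial complex of all finite sets of indices, with the weak topology.
The partition of unity defines a continuous map $\kappa:L^1(W)\setminus M\to N$.
For a simplex $\Delta$ of $N$, let $V_\Delta=\{x_i\mid i \mbox{ is a vertex of }\Delta\}$ and let $d_\Delta$ be the diameter of $V_\Delta$.

We construct, by induction on the skeleta, a continuous map $h:N\to M$ such that every point of $h(\Delta)$ is within $d_\Delta$ of some point of $V_\Delta$.
We send the vertex $i$ to $x_i$.
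Assume that $h$ is defined on $\partial\Delta$.
Extend it to a map $\Delta\to B$ which takes the barycenter to a point of $V_\Delta$ and is affine on each segment from the barycenter to $\partial\Delta$.
The image of such a segment has both its ends, and hence all its points, in a ball of radius $d_\Delta$ centered in $V_\Delta$.
Compose this extension with the map $g$ that Lemma~\ref{lem:glue} provides for $X=L^1(W)$, $f=\tau$, $A=h(\partial\Delta)$ and $V=V_\Delta$.
The result is the required extension of $h$ to $\Delta$.

For $u\notin M$, the smallest simplex $\Delta$ containing $\kappa(u)$ has $d_\Delta\leq4\dist(u,M)$, so $\|h(\kappa(u))-u\|\leq6\dist(u,M)$.
Therefore $h\circ\kappa$, extended by the identity on $M$, is a continuous retraction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
We start by defining functions $t$, $p_n$ and $a_n$ on $X$, for $n\geq0$.
Let $t(\xi)=\dist(\xi,A)$. If $A$ is compact, let $p_n=0$.
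Otherwise $X=\ell^2$, and we let $p_n$ be the distance to the compact convex set
\[ Q_n=\{\xi\in\ell^2\mid |\xi_k|\leq c_{k,n} \mbox{ for all } k\geq 1\}, \]
where $c_{k,n}=n$ for $k\leq n$ and $c_{k,n}=0$ for $k>n$. In both cases we set
\[ a_n=(t^2+p_n^2+4^{-n})^{1/2}. \]
These positive functions decrease to $t$.

There are finite sets $A_n\subset A$ such that
\begin{equation} \label{eq:net}
\dist(\cdot,A_n)\leq t+2p_n+2^{-n}\leq3a_n.
\end{equation}
If $A$ is compact, we take a $2^{-n}$-net in $A$.
Otherwise, by the compactness of $Q_n$, we can choose $A_n$ with $\dist(\cdot,A_n)\leq t+2^{-n}$ on $Q_n$, and \eqref{eq:net} follows by the triangle inequality.

We choose inductively finite subalgebras $F_0\subset F_1\subset\cdots$ of $M$, and write $R_n$ for the map $R_{F_n}$ of Lemma~\ref{lem:RF}.
We require that $F_n$ contains $0$, $V$, $f(A_n)$ and, for $n\geq 1$, a $2^{-n}$-net of the compact set $R_{n-1}(B)$.
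Thus $R_n$ moves the points of $R_{n-1}(B)$ by at most $2^{1-n}$.
We define maps $g_n:X\to M$ by
\[ g_0=R_0\circ f, \qquad g_n=R_n\circ\big(\lambda_ng_{n-1}+(1-\lambda_n)f\big), \quad\mbox{where } \lambda_n=a_n^2/a_{n-1}^2. \]
Then $\|g_0-x\|\leq\|f-x\|$ for $x\in F_0$, and
\begin{equation} \label{eq:step}
\|g_n-x\|\leq\lambda_n\|g_{n-1}-x\|+(1-\lambda_n)\|f-x\| \quad\mbox{for } x\in F_n.
\end{equation}
Here and below, inequalities between functions hold at each point of $X$.
In particular, $\|g_n-x\|\leq\|f-x\|$ for all $n$ and all $x\in F_0$.

Our first goal is to prove, by induction on $n$, that
\begin{equation} \label{eq:close}
\|g_n-f\|\leq24a_n.
\end{equation}
Fix a point of $X$, and let $j\leq n$ be the least index for which $a_j\leq2a_n$ at this point.
By \eqref{eq:net}, there is $x\in F_j$ with $\|f-x\|\leq6a_n$.
If $j=0$, then $\|g_n-f\|\leq2\|f-x\|\leq12a_n$.
If $j\geq1$, applying \eqref{eq:step} for the indices $j,\dots,n$ and using the induction hypothesis, we get
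\[ \|g_n-x\|\leq\frac{a_n^2}{a_{j-1}^2}\|g_{j-1}-f\|+\|f-x\|\leq\frac{24a_n^2}{a_{j-1}}+6a_n\leq18a_n. \]
This gives \eqref{eq:close}. It follows that
\[ \|g_n-g_{n-1}\|\leq24(1-\lambda_n)a_{n-1}+2^{1-n}\leq48(a_{n-1}-a_n)+2^{1-n}. \]
Hence $g_n$ converges pointwise to a map $g:X\to M$, and $\|g-x\|\leq\|f-x\|$ for $x\in V$.
On $A$ we have $a_n\to0$, so $g=f$ there by \eqref{eq:close}.

It remains to show that every $g_N$ is $145$-Lipschitz.
All our functions are locally Lipschitz. We restrict them to a line in $X$ with a unit direction vector $v$.
The real valued ones are then differentiable almost everywhere.
We write $|g_n'|(s)$ for the upper limit of $\|g_n(s+r)-g_n(s)\|/|r|$ as $r\to0$, and it is enough to bound $|g_N'|$ almost everywhere.
We have $|g_0'|\leq1$ and, by \eqref{eq:close},
\[ |g_n'|\leq\lambda_n|g_{n-1}'|+(1-\lambda_n)+24a_{n-1}|\lambda_n'|. \]
Iterating, we obtain
\begin{equation} \label{eq:lip}
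|g_N'|\leq1+24a_N^2\sum_{n=1}^N\frac{a_{n-1}}{a_n^2}|\lambda_n'|.
\end{equation}

Set $w_n=a_{n-1}^2-a_n^2$, so that $\lambda_n'=(w_n(a_n^2)'-a_n^2w_n')/a_{n-1}^4$.
Since $|(a_n^2)'|\leq2t+2p_n\leq3a_{n-1}$, we get
\begin{equation} \label{eq:terms}
\frac{a_{n-1}}{a_n^2}|\lambda_n'|\leq3\Big(\frac1{a_n^2}-\frac1{a_{n-1}^2}\Big)+\frac{|w_n'|}{a_{n-1}^3}.
\end{equation}
We claim that $\sum_{n>j}|w_n'|\leq2a_j$ for every $j$.
If $A$ is compact, the $w_n$ are constant and there is nothing to prove.
Otherwise, the derivative of the squared distance to $Q_n$ at a point $\xi$ is
\[ (p_n^2)'=2\sum_k\operatorname{sign}(\xi_k)(|\xi_k|-c_{k,n})_+v_k, \]
and $w_n'=(p_{n-1}^2)'-(p_n^2)'$.
For each $k$, the numbers $(|\xi_k|-c_{k,n})_+$ decrease to $0$ as $n$ grows.
So the sum over $n$ telescopes, and the Cauchy--Schwarz inequality gives
\[ \sum_{n>j}|w_n'|\leq2\sum_k(|\xi_k|-c_{k,j})_+|v_k|\leq2p_j\leq2a_j, \]
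as claimed.
In particular, for every $s>0$ the sum of $|w_n'|$ over the indices with $a_{n-1}\leq s$ is at most $2s$.
Writing $a_{n-1}^{-3}=\int_{a_{n-1}}^\infty3s^{-4}\,ds$, we deduce that
\[ \sum_{n=1}^N\frac{|w_n'|}{a_{n-1}^3}\leq\int_{a_N}^\infty3s^{-4}\cdot2s\,ds=\frac3{a_N^2}. \]
Together with \eqref{eq:terms}, this bounds the sum in \eqref{eq:lip} by $6/a_N^2$.
Thus $|g_N'|\leq1+24\cdot6=145$, and the lemma follows.
\end{proof}

\begin{thebibliography}{CDH10}

\bibitem[BT21]{BT21} U. Bader and A. Taller, {\em Balanced measures on compact median algebras}, arXiv preprint, 2021.

\bibitem[Ban84]{Ban84} H.-J. Bandelt, {\em Retracts of hypercubes}, J. Graph Theory 8 (1984), 501--510.

\bibitem[BM77]{BM77} B. Beauzamy and B. Maurey, {\em Points minimaux et ensembles optimaux dans les espaces de Banach}, J. Funct. Anal. 24 (1977), 107--139.

\bibitem[BBS25]{BBS25} M. Bestvina, K. Bromberg and M. Sageev, {\em Topological median algebra structures on ER homology manifolds I: local cubulation}, arXiv:2512.09875.

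\bibitem[Bow16]{Bow16} B. H. Bowditch, {\em Some properties of median metric spaces}, Groups Geom. Dyn. 10 (2016), 279--317.

\bibitem[BC88]{BC88} A. Bressan and G. Colombo, {\em Extensions and selections of maps with decomposable values}, Studia Math. 90 (1988), 69--86.

\bibitem[Bru73]{Bru73} R. E. Bruck, {\em Properties of fixed-point sets of nonexpansive mappings in Banach spaces}, Trans. Amer. Math. Soc. 179 (1973), 251--262.

\bibitem[CDH10]{CDH10} I. Chatterji, C. Dru\c{t}u and F. Haglund, {\em Kazhdan and Haagerup properties from the median viewpoint}, Adv. Math. 225 (2010), 882--921.

\bibitem[CL21]{CL21} M. Ciesielski and G. Lewicki, {\em Some remarks on contractive and existence sets}, arXiv:2112.00366.

\bibitem[CT80]{CT80} M. G. Crandall and L. Tartar, {\em Some relations between nonexpansive and order preserving mappings}, Proc. Amer. Math. Soc. 78 (1980), 385--390.

\bibitem[DE89]{DE89} W. J. Davis and P. Enflo, {\em Contractive projections on $\ell_p$ spaces}, in: Analysis at Urbana I, London Math. Soc. Lecture Note Ser. 137, Cambridge Univ. Press, 1989.

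\bibitem[DP17]{DP17} D. Descombes and M. Pav\'on, {\em Injective subsets of $l_\infty(I)$}, Adv. Math. 317 (2017), arXiv:1511.04761.

\bibitem[Dou65]{Dou65} R. G. Douglas, {\em Contractive projections on an $L_1$ space}, Pacific J. Math. 15 (1965), 443--462.

\bibitem[Dug51]{Dug51} J. Dugundji, {\em An extension of Tietze's theorem}, Pacific J. Math. 1 (1951), 353--367.

\bibitem[Enf89]{Enf89} P. Enflo, {\em Contractive projections onto subsets of $L^1(0,1)$}, in: Analysis at Urbana I, London Math. Soc. Lecture Note Ser. 137, Cambridge Univ. Press, 1989.

\bibitem[Enf92]{Enf92} P. Enflo, {\em Contractive projections onto subsets of $L^p$-spaces}, in: Function Spaces, Lecture Notes in Pure and Appl. Math. 136, Dekker, 1992.

\bibitem[HHP25]{HHP25} T. Haettel, N. Hoda and H. Petyt, {\em $\ell^p$ metrics on cell complexes}, J. Lond. Math. Soc. (2025).

\bibitem[Nao26]{Nao26} A. Naor, {\em De-H\"oldering factorization}, arXiv:2609.07564.

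\bibitem[OAI26]{OAI26} OpenAI, {\em Metric Markov cotype two of $\ell_1$}, preprint, 2026, github.com/openai/math.

\bibitem[vdV93]{vdV93} M. van de Vel, {\em Theory of Convex Structures}, North-Holland, 1993.

\bibitem[Wri12]{Wri12} N. Wright, {\em Finite asymptotic dimension for CAT(0) cube complexes}, Geom. Topol. 16 (2012), 527--554.

\end{thebibliography}

\end{document}
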